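\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{\bf Thermodynamics of Anisotropic Universes in $f(\mathcal{G},T)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper establishes the laws of horizon thermodynamics for homogeneous
universes with finite anisotropy in $f(\mathcal{G},T)$ gravity, where
$\mathcal{G}$ is the Gauss-Bonnet invariant and $T$ is the trace of the
energy-momentum tensor. The function $f$ is arbitrary and every class A
Bianchi type is included. We construct an entropy which equals the Wald
entropy in de Sitter space and obeys an exact Clausius relation. On the
expanding branch with positive energy density, the absence of ghosts makes
the entropy production non-negative (type IX needs one more inequality).
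The generalized second law follows when matter is above an explicit
temperature, which is sharp. The same entropy yields a bound on the
time-integrated shear. Finally, we construct a smooth solution which obeys
the dominant energy condition and passes from one de Sitter state to another
of smaller Wald entropy. Thus the ghost condition cannot be dropped,
however the entropy is defined out of equilibrium.
\end{abstract}

\section{Introduction}

The accelerated expansion of the universe is one of the main reasons for
studying modifications of general relativity (GR). A widely used
modification is built from the Gauss-Bonnet (GB) invariant
\begin{equation}\nonumber
\mathcal{G}=R^{2}-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\xi\eta}R^{\mu\nu\xi\eta}.
\end{equation}
Nojiri and Odintsov \cite{NO} proposed a nonlinear function of $\mathcal{G}$
as a source of dark energy. Harko et al. \cite{Harko} let the gravitational
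Lagrangian depend on the trace $T$, and Sharif and Ikram \cite{SI1} combined
these ideas in $f(\mathcal{G},T)$ gravity.

Thermodynamics offers a consistency test for such theories. Jacobson
\cite{Jac} derived the Einstein equations from the Clausius relation, and
Cai and Kim \cite{CK} derived the Friedmann equations by applying it to the
apparent horizon. Eling et al. \cite{EGJ} found that curvature corrections
call for an entropy production term. Wu et al. \cite{Wu} and Tian and Booth
\cite{TB} formulated conditions for the generalized second law of
thermodynamics (GSLT) in modified gravity. Sadjadi \cite{Sad} and
Abdolmaleki and Najafi \cite{AN} tested the law in particular GB models.
Sharif and Ikram \cite{SI2} obtained a non-equilibrium first law and a GSLT
condition in $f(\mathcal{G},T)$ gravity. Their condition has no definite sign
in general, and they examined it graphically for reconstructed dust models.
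Recently, Kazempour et al. \cite{Kaz} studied a GB massive gravity under sign
restrictions on the coupling. These cosmological studies all assume the
isotropic Friedmann-Robertson-Walker (FRW) geometry.

Second laws without symmetry are known for black holes, either in an
expansion in the amplitude or up to higher order terms of an effective
theory \cite{EFT}. Hollands et al. \cite{HWZ} introduced a dynamical entropy,
which Furugori et al. \cite{Fur} related to a displaced apparent horizon. In
the opposite direction, Sarkar and Wall \cite{SW} found entropy decrease in
Lovelock black hole mergers. Suryaatmadja and Mann \cite{SM} excluded local
entropy laws on arbitrary horizon cuts in five-dimensional GB gravity. For
anisotropic cosmology, Wald \cite{Wald83} proved isotropization in GR with a
positive cosmological constant, while Carroll and Chatwin-Davies \cite{CC}
deduced it in Bianchi type I by assuming the GSLT. Anisotropic
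$f(\mathcal{G})$ dynamics was explored numerically by Bogadi et al. \cite{Bog}.

In this paper, we prove the first and second laws in $f(\mathcal{G},T)$
gravity without assuming isotropy and without expanding in the shear or the
coupling. The main obstacle is a product of shear and curvature which
vanishes in FRW models and has no definite sign. We show that the absence of
ghosts controls this term. Section \textbf{2} gives the field equations and
the required inequality, and section \textbf{3} derives the two laws. Section
\textbf{4} treats the approach to de Sitter space and constructs a solution
which violates the GSLT. The last section collects the results.

\section{$f(\mathcal{G},T)$ Gravity}

We use the signature $(-,+,+,+)$ and the action
\begin{equation}\nonumber
\mathcal{I}=\int\sqrt{-g}\left(\frac{R+f(\mathcal{G},T)}{16\pi G}
+\mathcal{L}_{m}\right)d^{4}x.
\end{equation}
Passing to the signature of \cite{SI2} replaces $f$ by $-f(\mathcal{G},-T)$.
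Let $\phi=f_{\mathcal{G}}$ and $U=\mathcal{G}f_{\mathcal{G}}-f$, and let
$\mathcal{P}^{\mu\alpha}{}_{\nu\beta}=\frac14
\delta^{\mu\alpha\xi\eta}_{\nu\beta\gamma\lambda}R^{\gamma\lambda}{}_{\xi\eta}$
be the double dual of the Riemann tensor. With the four-dimensional Lanczos
identity, the field equations of \cite{SI1} read
\begin{equation}\label{fe}
-\mathcal{P}^{\mu\alpha}{}_{\nu\beta}\left(\delta^{\beta}_{\alpha}
-4\nabla_{\alpha}\nabla^{\beta}\phi\right)+\frac12U\delta^{\mu}_{\nu}
=8\pi G\tau^{\mu}_{\nu},
\end{equation}
where
\begin{equation}\nonumber
\tau_{\mu\nu}=T_{\mu\nu}-\frac{f_{T}}{8\pi G}(T_{\mu\nu}+\Theta_{\mu\nu}),
\quad\Theta_{\mu\nu}=g^{\xi\eta}\frac{\delta T_{\xi\eta}}{\delta g^{\mu\nu}}.
\end{equation}
We write $\rho=\tau_{00}$ and $p=\frac13\tau^{i}_{i}$. The null energy
condition (NEC) for $\tau_{\mu\nu}$, averaged over directions, gives
\begin{equation}\nonumber
\mathcal{N}\equiv4\pi G(\rho+p)\geq0.
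\end{equation}
With the fluid prescription of \cite{SI2}, $\tau_{\mu\nu}$ differs from
$FT_{\mu\nu}$ by a multiple of the metric, where $F=1+f_{T}/8\pi G$. The
condition is then the usual NEC together with $F\geq0$. We do not need this
prescription, and we allow tilt, heat flow and anisotropic stress.

Consider a spatially homogeneous solution with line element
\begin{equation}\nonumber
ds^{2}=-dt^{2}+h_{ij}(t)\omega^{i}\omega^{j},
\end{equation}
where $\omega^{i}$ are invariant one-forms and $h_{ij}$ need not be diagonal.
The mean scale factor $a\propto(\det h)^{1/6}$ defines $H=\dot a/a$. In
matrix notation, the extrinsic curvature is
\begin{equation}\nonumber
K=H+\sigma,\quad\tr\sigma=0,\quad\tr\sigma^{2}=6s^{2},\quad s\geq0.
\end{equation}
Let $\mathcal{R}$ and $G^{(3)}$ be the scalar curvature and Einstein tensor
of the slices. We use only two properties of the geometry: invariant spatial
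vector fields have zero divergence, and
\begin{equation}\nonumber
\kappa\equiv q-\frac{\mathcal{R}}{6}\geq0,\quad q=\frac{k}{a^{2}},\quad
k=0\ \text{or}\ 1.
\end{equation}
Types I, II, VI$_0$, VII$_0$ and VIII have these properties with $k=0$
\cite{Mil}, and so do the flat and open FRW models. Type IX has them with
$k=1$ if the volume is normalized to $2\pi^{2}a^{3}$. Indeed, its structure
constants $n_{i}>0$ in a principal orthonormal frame then obey
$n_{1}n_{2}n_{3}=8/a^{3}$, and the Schur and arithmetic-geometric mean
inequalities give
\begin{equation}\nonumber
2\mathcal{R}=2\sum_{i<j}n_{i}n_{j}-\sum_{i}n_{i}^{2}
\leq3(n_{1}n_{2}n_{3})^{2/3}=\frac{12}{a^{2}}.
\end{equation}

We set $v=\dot\phi$ and introduce the symmetric matrices
\begin{equation}\nonumber
C=1+4vK,\quad W=\cof K-G^{(3)},\quad E=\dot K+K^{2},
\end{equation}
where $\cof$ is the cofactor matrix and $\dot K$ is the derivative of the
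mixed components. We also write $e_{2}(K)=\tr\cof K$. The eigenvalues of $W$
are spacetime sectional curvatures of spatial planes, with mean value
\begin{equation}\label{X}
X=\frac13\tr W=Z-s^{2}-\kappa,\quad Z=H^{2}+q.
\end{equation}
The Gauss and Ricci equations give $\mathcal{P}^{0i}{}_{0j}=W^{i}_{j}$ and
$\mathcal{P}^{ik}{}_{jl}=\epsilon^{ikm}\epsilon_{jln}E^{n}_{m}$. The bracket
in Eq.(\ref{fe}) is block diagonal with blocks $1+4\dot v$ and $C$. Hence
\begin{eqnarray}\label{con}
\tr(WC)&=&\frac{U}{2}+8\pi G\rho,\\\label{ev}
(1+4\dot v)W^{i}_{j}+\epsilon^{ikm}\epsilon_{jln}C^{l}_{k}E^{n}_{m}
&=&\frac{U}{2}\delta^{i}_{j}-8\pi G\tau^{i}_{j}.
\end{eqnarray}
Eliminating $U$ between Eq.(\ref{con}) and the trace of Eq.(\ref{ev}), we have
\begin{equation}\label{tr}
6\mathcal{N}=3\tr(WC)-3X(1+4\dot v)-2\tr E-4v\left[\tr K\tr E-\tr(KE)\right].
\end{equation}

The scalar curvature evolves as
$\dot{\mathcal{R}}=-2\mathcal{R}^{ij}K_{ij}+2D^{i}D^{j}(K_{ij}-h_{ij}\tr K)$.
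The last term is the divergence of an invariant vector, so it vanishes. We
differentiate $3X=e_{2}(K)+\mathcal{R}/2$ and use the identity
$\tr K\tr K^{2}-\tr K^{3}=e_{2}(K)\tr K-3\det K$ to obtain
\begin{equation}\nonumber
\tr K\tr E-\tr(KE)=3\dot X+6HX-\tr(W\sigma).
\end{equation}
We also have $\tr E=3\dot H+3H^{2}+6s^{2}$ and
$\tr(WC)=3X+12vHX+4v\tr(W\sigma)$. In terms of
\begin{equation}\nonumber
y=H+\delta,\quad\delta=2vX,\quad B=\frac83v\tr(W\sigma),
\end{equation}
Eq.(\ref{tr}) therefore becomes
\begin{equation}\label{master}
\dot y=q-\kappa-3s^{2}+H\delta+B-\mathcal{N}.
\end{equation}
The variable $y$ is proportional to the trace of the gravitational momentum,
so it generalizes the York time of GR \cite{York}. The term $B$ has no
definite sign, and we now bound it.

For $f_{\mathcal{GG}}\neq0$, the field $\phi$ is an independent scalar which
obeys $\partial U/\partial\phi=\mathcal{G}$. Here
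$\mathcal{G}=8\tr(WE)$ up to terms without $\dot K$. The second time
derivatives $(E,\nu=\dot v)$ enter this equation and Eq.(\ref{ev}) through
the gradient of the quadratic form
\begin{equation}\nonumber
Q(E,\nu)=-\tr(C\cof E)-4\nu\tr(WE).
\end{equation}
This is the kinetic matrix of the gravitational fields, that is, the
time-time part of the principal symbol studied by Reall \cite{Reall}. For GR
with a canonical scalar, the kinetic matrix has six positive directions and
one negative direction (the conformal mode). We call a state
\emph{ghost-free} if $Q$ has this signature.

In a frame which diagonalizes $C$, we have
$Q(E,0)=\sum C_{i}(E_{jk}^{2}-E_{jj}E_{kk})$, summed over cyclic $(ijk)$. If
$C_{1}\leq0$, then $Q\leq0$ on the plane spanned by $E_{11}$ and $E_{23}$,
which is impossible with the above signature. Thus $C$ must be positive
definite. Put $E=C^{1/2}JC^{1/2}$ and $w=C^{1/2}WC^{1/2}$, and denote
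trace-free parts by a hat. Then
\begin{equation}\nonumber
Q=\det C\left[\frac12\tr\hat J^{2}-\frac13(\tr J)^{2}\right]-4\nu\tr(wJ).
\end{equation}
Completing the squares in $\hat J$ and $\tr J$ leaves the term
$4\nu^{2}[(\tr w)^{2}-2\tr w^{2}]/\det C$, which must be positive. By
Eq.(\ref{con}), $\tr w$ is $8\pi G$ times the total energy density. The
ghost-free states with positive energy density are therefore exactly those with
\begin{equation}\label{gf}
C>0,\quad\tr w>0,\quad(\tr w)^{2}>2\tr w^{2}.
\end{equation}
We call these the tensor, energy and scalar conditions, respectively. The
signature of $Q$ changes only where $Q$ degenerates. Hence it suffices to
impose (\ref{gf}) at one instant, for as long as the equations determine the
second time derivatives.

For FRW models, (\ref{gf}) reduces to $X>0$ and the familiar condition
$1+4H\dot f_{\mathcal{G}}>0$ \cite{stab}. In type I with principal expansion
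rates $H_{i}>0$, the scalar condition says that the numbers
$(H_{i}^{-1}+4v)^{1/2}$ are the sides of a triangle. The allowed anisotropy
is not small: at $v=0$ and $H_{2}=H_{3}$, every $H_{1}>H_{2}/4$ is allowed.

The scalar condition is equivalent to $\tr\hat w^{2}<\frac16(\tr w)^{2}$.
Every eigenvalue of $\hat w$ is then smaller than $\frac13\tr w$ in modulus,
so $W>0$ and $X>0$. Now let $m=1+4vH$ and $\ell=4|v|s$. We have
$\tr\hat C^{2}=6\ell^{2}$, which implies $|\det\hat C|\leq2\ell^{3}$, and
\begin{equation}\nonumber
\tr C=3m,\quad e_{2}(C)=3(m^{2}-\ell^{2}),\quad
\det C=m^{3}-3m\ell^{2}+\det\hat C.
\end{equation}
Consider the matrix $M=(m+\ell)C^{-1}-1$. Since $\tr C^{-1}\geq3/m$, its
trace is non-negative. Moreover,
\begin{eqnarray}\nonumber
e_{2}(M)\det C&=&3m(m+\ell)^{2}-2(m+\ell)e_{2}(C)+3\det C\\\nonumber
&=&3(2\ell^{3}+\det\hat C)\geq0,
\end{eqnarray}
which means $\tr\hat M^{2}\leq\frac23(\tr M)^{2}$. The Cauchy-Schwarz
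inequality now gives
\begin{equation}\nonumber
\tr(wM)\geq\frac13\tr w\tr M-\left(\tr\hat w^{2}\tr\hat M^{2}\right)^{1/2}\geq0.
\end{equation}
Since $\tr(wM)=(m+\ell)\tr W-\tr(WC)$, we arrive at
\begin{equation}\label{key}
\tr(WC)\leq3X(m+\ell),\quad\text{or equivalently}\quad B\leq4|\delta|s.
\end{equation}

We call a solution \emph{admissible} if it satisfies (\ref{gf}) and
\begin{equation}\label{exp}
H>0,\quad H+4vZ\geq0.
\end{equation}
For $k=0$, the second inequality follows from $\tr C>0$. Also, $X>0$ prevents
$H$ from vanishing, so (\ref{exp}) only asks that the universe expand
initially. For $k=1$, it is an additional assumption. The proofs below use
only these inequalities and do not require $f_{\mathcal{GG}}\neq0$.

\section{Laws of Thermodynamics}

In this section, we derive both laws for admissible solutions with an
arbitrary function $f(\mathcal{G},T)$.

\subsection{First Law}

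The Jacobson-Myers entropy \cite{JM} of a closed surface with scalar curvature
$R^{(2)}$ is $\frac{1}{4G}\oint(1+2\phi R^{(2)})dA$. The trace $T$ contains no
curvature, so the factor $1/F$ used in \cite{SI2} does not arise. Since
$\phi$ is constant on each slice, the Gauss-Bonnet theorem evaluates the
integral for any sphere of area $4\pi r^{2}$. We define the horizon radius,
entropy and temperature by
\begin{equation}\label{S}
\frac{1}{r^{2}}=Y\equiv y^{2}+q,\quad
\mathcal{S}=\frac{\pi}{G}\left(r^{2}+4\phi\right),\quad
\mathcal{T}=\frac{1}{2\pi r}.
\end{equation}
In de Sitter space with constant $\phi$, $r$ is the radius of the horizon and
$\mathcal{S}$ is its Wald entropy.

In type I, this radius has a direct geometric meaning. A round sphere with
unit normal $n$ has ingoing null expansion $\theta=\tr K-K_{nn}-2/r$. The
average of $\theta+4vW_{nn}$ over the sphere is $2(y-1/r)$, which vanishes at
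the radius (\ref{S}). In flat FRW models and to first order in $v$, this is
the surface with vanishing entropic expansion used in \cite{Fur}. In the
other Bianchi types, $r$ is an effective radius.

Using $\dot q=-2Hq$ and Eq.(\ref{master}), we find
\begin{equation}\nonumber
\dot{\mathcal{S}}=\frac{2\pi}{G}r^{4}\left[2vY^{2}-\delta(q+Hy)
+y(\kappa+3s^{2}-B+\mathcal{N})\right].
\end{equation}
Equation (\ref{X}) and the relation $Y=Z+\delta(y+H)$ give, respectively,
\begin{equation}\nonumber
2vZ=\delta+2v(s^{2}+\kappa),\quad
Y^{2}-Z(q+Hy)=\delta\left[(y+H)Y+yZ\right].
\end{equation}
It follows that
\begin{eqnarray}\label{dS}
\dot{\mathcal{S}}&=&\frac{2\pi}{G}r^{4}y\,(\mathcal{N}+\Delta),\\\nonumber
\Delta&=&A\delta^{2}+(3+c)s^{2}+(1+c)\kappa-B,
\end{eqnarray}
where
\begin{equation}\nonumber
A=1+\frac{(y+H)Y}{yZ},\quad c=\frac{2vY^{2}}{yZ}.
\end{equation}

If $v\geq0$, then $y\geq H$ and $Y\geq Z$, so $A\geq2$ and $c\geq0$. If $v<0$,
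then (\ref{exp}) and $0<X\leq Z$ give $|\delta|\leq2|v|Z\leq H/2$. Thus
$H/2\leq y<H$ and $y^{2}/H^{2}\leq Y/Z<1$. The number $b=HY/(yZ)$ then
satisfies $\frac12\leq b<2$, and
\begin{equation}\nonumber
A=1+\left(1+\frac{y}{H}\right)b\geq1+\frac{3b}{2},\quad
|c|\leq\frac{H}{2y}\frac{Y^{2}}{Z^{2}}\leq\frac b2.
\end{equation}
For $k=0$, we have $b=y/H<1$. In all cases $y>0$, $|\delta|\leq y$ and
$1+c>0$, with $1+c\geq\frac12$ when $k=0$. Separating $b\leq1$ from $b>1$, we
see that one of the following always holds:
\begin{equation}\nonumber
A\geq\frac74,\ \ 3+c\geq\frac52\qquad\text{or}\qquad
A\geq\frac52,\ \ 3+c\geq2.
\end{equation}
Either alternative gives $(A-\frac1{12})(3+c-\frac1{12})\geq\frac{145}{36}>4$.
Combining this with the bound (\ref{key}), we obtain
\begin{equation}\label{Delta}
\Delta\geq\frac{\delta^{2}+s^{2}}{12}+(1+c)\kappa.
\end{equation}

We define the heat by $dQ_{h}=4\pi r^{3}y(\rho+p)dt$. For FRW models in GR,
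this is the energy flux of Cai and Kim \cite{CK}. Equations (\ref{dS}) and
(\ref{Delta}) prove the following statement.

\medskip\noindent\textbf{Result 1.} \emph{For every $f(\mathcal{G},T)$ and
every admissible solution,}
\begin{equation}\nonumber
d\mathcal{S}=\frac{dQ_{h}}{\mathcal{T}}+d_{i}\mathcal{S},\quad
\frac{d_{i}\mathcal{S}}{dt}=\frac{2\pi}{G}r^{4}y\,\Delta\geq0.
\end{equation}
\emph{The entropy production vanishes exactly when
$\sigma=0$, $\dot f_{\mathcal{G}}=0$ and $\kappa=0$. Under the NEC,
$\mathcal{S}$ never decreases.}

\medskip\noindent In particular, an admissible evolution which obeys the NEC
and joins two de Sitter states cannot lower the Wald entropy. This
consequence does not depend on the choice of $r$ out of equilibrium.

\subsection{Generalized Second Law}

We now add the entropy $\mathcal{S}_{m}=s_{m}\mathcal{V}$ of the matter inside
the horizon, where $s_{m}\geq0$ is the entropy density on the slices. No
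entropy is assigned to an effective dark fluid. We assume that matter obeys
the ordinary second law, so that its entropy current has non-negative
divergence. In our geometries this reads $\dot s_{m}+3Hs_{m}\geq0$.

The volume is that of a ball in the isotropic space of curvature $q$. Thus
$\mathcal{V}=\frac43\pi r^{3}$ for $k=0$, while
$\mathcal{V}=2\pi a^{3}(\chi-\sin\chi\cos\chi)$ with $\cot\chi=ay$ for $k=1$.
In both cases,
\begin{equation}\nonumber
\dot{\mathcal{V}}-3H\mathcal{V}=-4\pi r^{4}(\dot y+Hy).
\end{equation}
Equations (\ref{master}) and (\ref{key}), together with
$4|\delta|s-3s^{2}\leq\frac43\delta^{2}$, yield
\begin{equation}\nonumber
\dot y+Hy=Y-\delta^{2}-\kappa-3s^{2}+B-\mathcal{N}
\leq Y+\frac{\delta^{2}}{3}-\mathcal{N}.
\end{equation}
Writing $\mu=2Gs_{m}/y$ and adding Eq.(\ref{dS}), we have
\begin{equation}\label{tot}
\dot{\mathcal{S}}+\dot{\mathcal{S}}_{m}\geq\frac{2\pi}{G}r^{4}y
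\left[\Delta+\mathcal{N}+\mu\left(\mathcal{N}-Y-\frac{\delta^{2}}{3}\right)\right].
\end{equation}
Suppose that $\mathcal{N}\geq\mu Y$, which is the same as
\begin{equation}\label{hot}
\mathcal{T}s_{m}\leq yr\,(\rho+p).
\end{equation}
Since $\delta^{2}\leq Y$, the bracket in Eq.(\ref{tot}) is at least
\begin{equation}\nonumber
\Delta+\mu^{2}Y-\frac{\mu\delta^{2}}{3}\geq\Delta-\frac{\delta^{4}}{36Y}
\geq\Delta-\frac{\delta^{2}}{36}.
\end{equation}
The bound (\ref{Delta}) completes the proof of the GSLT.

\medskip\noindent\textbf{Result 2.} \emph{For every $f(\mathcal{G},T)$ and every
admissible solution whose matter obeys the ordinary second law and
(\ref{hot}),}
\begin{equation}\nonumber
\dot{\mathcal{S}}+\dot{\mathcal{S}}_{m}\geq\frac{2\pi}{G}r^{4}y
\left[\frac{\delta^{2}+s^{2}}{18}+(1+c)\kappa\right]\geq0.
\end{equation}

\medskip\noindent For $k=0$, we have $yr=1$. Consider a comoving fluid with
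temperature $\mathcal{T}_{m}$ and non-negative chemical potential, in the
prescription of \cite{SI2}. The Euler relation shows that (\ref{hot}) holds
whenever $F\mathcal{T}_{m}\geq\mathcal{T}$. No thermal equilibrium with the
horizon is needed.

The constant in (\ref{hot}) cannot be improved. Take a flat FRW model in GR
with a cosmological constant and radiation, at an instant when
$\mathcal{T}_{m}=\zeta\mathcal{T}$ with $\zeta<1$. Then (\ref{tot}) is an
equality with $\Delta=\delta=0$ and $\mathcal{N}=\zeta\mu Y$. Its bracket
equals $\mu Y[\zeta(1+\mu)-1]$, which is negative for small
$\mu\propto GH^{2}$. The role of the horizon temperature as a threshold is
familiar in GR \cite{Dav}. Result 2 shows that for $k=0$ neither the GB term
nor anisotropy raises it.

\section{Validity of GSLT}

We next examine what the second law implies for admissible solutions, and
what can happen when the scalar condition in (\ref{gf}) is removed.

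\subsection{Approach to de Sitter Universe}

Let $k=0$ and $f=f_{1}(\mathcal{G})+f_{2}(T)$ with $f_{1}''\neq0$. The function
$V(\phi)=\mathcal{G}f_{1}'-f_{1}$ satisfies $V'=\mathcal{G}$. We assume the NEC
and $16\pi G\rho\geq f_{2}$, which says that the matter energy density,
including the trace term, is non-negative. Equations (\ref{con}) and
(\ref{key}) give
\begin{equation}\nonumber
\frac V2\leq3\left(X+2H\delta+2|\delta|s\right)
=3\left[Y-\kappa-(|\delta|-s)^{2}\right]\leq\frac{3}{r^{2}}.
\end{equation}
Hence, wherever $V>0$,
\begin{equation}\nonumber
\mathcal{S}\leq\mathcal{S}_{*}(\phi)\equiv\frac{\pi}{G}
\left(\frac{6}{V(\phi)}+4\phi\right).
\end{equation}
The critical points of $\mathcal{S}_{*}$ obey $\mathcal{G}=\frac23V^{2}$. These
are the de Sitter solutions of the $f_{1}$ theory, with $H^{2}=V/6$ and
$\mathcal{G}=24H^{4}$, and there $\mathcal{S}_{*}$ is the Wald entropy.

Suppose that $\phi(t_{0})$ lies in an interval $[\phi_{1},\phi_{2}]$ on which
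$V>0$, and that $\mathcal{S}(t_{0})$ exceeds $\mathcal{S}_{*}$ at both
endpoints. The maximum $\mathcal{S}_{dS}$ of $\mathcal{S}_{*}$ on this interval
is then attained at a de Sitter solution. Since $\mathcal{S}$ cannot decrease,
$\phi$ never reaches either endpoint. Moreover,
$r^{2}\geq G\mathcal{S}(t_{0})/\pi-4\phi_{2}>6/V(\phi_{2})$. Integrating
Eq.(\ref{dS}) with the bound (\ref{Delta}), we obtain the next result.

\medskip\noindent\textbf{Result 3.} \emph{Under these assumptions, on any
interval $[t_{0},t_{1}]$ where the solution is admissible,}
\begin{equation}\nonumber
\int_{t_{0}}^{t_{1}}\left(\mathcal{N}+\frac{\delta^{2}+s^{2}}{12}
+\frac{|\mathcal{R}|}{12}\right)dt\leq\frac{G}{2\pi}
\left(\frac{V(\phi_{2})}{6}\right)^{3/2}
\left[\mathcal{S}_{dS}-\mathcal{S}(t_{0})\right].
\end{equation}

\medskip\noindent The right side is independent of $t_{1}$. If the solution
stays admissible forever, each of $s$, $|\delta|$, $|\mathcal{R}|$ and $\rho+p$
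exceeds a given positive level only for a finite total time. This is an
integrated analogue of the no-hair theorems of \cite{Wald83,CC}.

\subsection{Entropy Decreasing Solution}

We take $f=f(\mathcal{G})$ and a type I universe with
$K=\mathrm{diag}(\alpha,\beta,\beta)$. Put $x=1+4v\beta$ and
$u=\alpha\beta^{2}$. The eigenvalues of $C$ are $1-(1-x)\alpha/\beta$, $x$ and
$x$. For the principal pressures $p_{i}$, let
$\mathcal{N}_{i}=8\pi G(\rho+p_{i})$. Equations (\ref{con}) and (\ref{ev}) give
\begin{eqnarray}\nonumber
\mathcal{N}_{1}&=&-\dot P_{1}+(3x-1)\alpha\beta-2x\beta^{2},\quad
P_{1}=\beta(1+x),\\\label{Ni}
\mathcal{N}_{2}&=&-\dot P_{2}+(2x-1)\alpha\beta-x\alpha^{2},\quad
P_{2}=\beta+x\alpha,
\end{eqnarray}
while $\mathcal{G}=8[\dot u+(\alpha+2\beta)u]$. The NEC is
$\mathcal{N}_{1},\mathcal{N}_{2}\geq0$. We first construct
$\alpha,\beta,x$ and then determine $f$, in units of an arbitrary time scale.

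Let $\varepsilon>0$ be small, and fix a smooth function $\gamma(t)$ with
$\dot\gamma<0$ and $\varepsilon/2<\gamma<\varepsilon$. In stages (ii)--(iv)
below, we prescribe $\beta$ and $x$ and impose $\mathcal{G}=8\gamma$. This
determines $u>0$, and hence $\alpha$, through
\begin{equation}\label{u}
\dot u=\gamma-2\beta u-u^{2}/\beta^{2}.
\end{equation}
A \emph{fast step} moves $(\beta,x)$ along a fixed path in a time $\eta$,
chosen after $\varepsilon$. During such a step $\dot u$ is bounded and $u$
changes by $O(\eta)$. If $P_{1}$ and $P_{2}=\beta+xu/\beta^{2}$ have negative
derivatives along the path at fixed $u$, then Eq.(\ref{Ni}) gives
$\mathcal{N}_{i}>0$ for small $\eta$.

\medskip\noindent(i) For $t\leq0$, take $x=1$ and $\alpha=\beta$, with
\begin{equation}\nonumber
\dot\beta=\psi(t)\left(\frac{\gamma}{3\beta^{2}}-\beta^{2}\right),\quad\beta(0)=1.
\end{equation}
Here $\psi$ rises smoothly from $0$ for $t\leq-\frac12$ to $1$ for
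$t\geq-\frac14$. Then $1\leq\beta\leq2$, and the universe is de Sitter for
$t\leq-\frac12$. We have $\mathcal{N}_{i}=-2\dot\beta\geq0$ and
$\mathcal{G}=8\psi\gamma+24(1-\psi)\beta^{4}\geq8\gamma$. For $t\geq-\frac14$,
the first inequality is strict and Eq.(\ref{u}) holds.

\medskip\noindent(ii) Make the fast step $\beta=1+\xi/4$, $x=1-\xi$ for
$0\leq\xi\leq1-\varepsilon$. Here $u\leq1$ stays close to $1$. The step is
allowed because $dP_{1}/d\xi\leq-\frac12$ and
$dP_{2}/d\xi\leq\frac14-\frac{16}{25}u<0$.

\medskip\noindent(iii) Keep $x=\varepsilon$ and set
$\dot\beta=-\alpha\beta-\Gamma\varepsilon$ for a time
$L=1/(35\Gamma\varepsilon)$, where $\Gamma\geq1$ and
$\Gamma\varepsilon\leq1$. As long as $\frac12\leq\beta\leq\frac54$, we have
$u\leq1$, and $\alpha$ and $\dot\alpha$ are bounded by absolute constants.
Equation (\ref{Ni}) becomes
\begin{equation}\nonumber
\mathcal{N}_{1}=\varepsilon\left[(1+\varepsilon)\Gamma+4\alpha\beta-2\beta^{2}\right],
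\quad
\mathcal{N}_{2}=\varepsilon\left[\Gamma-\dot\alpha+2\alpha\beta-\alpha^{2}\right].
\end{equation}
Both are positive if $\Gamma$ is a large enough absolute constant. Next,
\begin{equation}\nonumber
\frac{d}{dt}\left(\beta^{3}-\frac32u\right)
=-3\Gamma\varepsilon\beta^{2}-\frac32\gamma+\frac{3u^{2}}{2\beta^{2}}
\geq-7\Gamma\varepsilon.
\end{equation}
The quantity $\beta^{3}-\frac32u$ starts above $\frac25$ for small
$\varepsilon$, so it stays above $\frac15$. Thus $\beta>\frac12$ and
$\alpha/\beta<\frac23$ throughout this stage. Equation (\ref{u}) gives
$\varepsilon/2-\frac{13}{2}u\leq\dot u\leq\varepsilon-u$, so the final value
obeys $\varepsilon/13\leq u\leq2\varepsilon$. Since
$v=-(1-\varepsilon)/4\beta\leq-\frac16$, the field $\phi$ drops by at least $L/6$.

\medskip\noindent(iv) Make two fast steps. First raise $x$ to $1$ with
$\beta(1+x)^{2}$ fixed. Then $P_{1}\propto(1+x)^{-1}$ and
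$dP_{2}/dx=-2\beta/(1+x)+O(\varepsilon)<0$. Next keep $x=1$ and lower $\beta$
to $(4u)^{1/3}$. Along this path $dP_{1}/d\beta=2$ and
$dP_{2}/d\beta=1-2u/\beta^{3}\geq\frac12$. At the final time $t_{3}$, we have
$\alpha<\beta$ and both are of order $\varepsilon^{1/3}$.

\medskip We mollify $\beta$ and $x$ near the junctions and solve Eq.(\ref{u})
again from $t=-\frac14$. The $\mathcal{N}_{i}$ are affine in
$(\dot\beta,\dot x)$ with continuous coefficients, so their strict positivity
survives. The same is true of $C>0$, which held because
$0<\alpha\leq\beta$ and $0<x\leq1$. Mollification also preserves $x\leq1$. Now
$x=1$ outside an interval $[t_{1},t_{2}]$ with $-\frac14<t_{1}<t_{2}<t_{3}$.

\medskip\noindent(v) For $t>t_{3}$, keep $x=1$ and drop Eq.(\ref{u}). Lower
$\alpha$ and $\beta$ linearly to the common value $H_{1}=\alpha(t_{3})/2$ in a
very short time. This makes $\mathcal{N}_{i}>0$ and $\mathcal{G}<0$. Then let
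$\alpha=\beta$ decrease smoothly, with negative initial slope, to the constant
$H_{+}=H_{1}/2$. Here $\mathcal{N}_{i}\geq0$ and
$\mathcal{G}\leq24H_{1}^{4}=O(\varepsilon^{4/3})<8\gamma(t_{2})$. At the two new
junctions, $\mathcal{N}_{i}>0$ and $\mathcal{G}<8\gamma(t_{2})$ are strict
inequalities which are affine in $(\dot\alpha,\dot\beta)$. They therefore
survive mollification of $\alpha$ and $\beta$.

\medskip The function $\phi=\int(x-1)\,dt/4\beta$ is smooth, non-increasing and
constant on each side of $[t_{1},t_{2}]$. On a neighborhood of this interval,
$\mathcal{G}=8\gamma$ has negative derivative. We also have
$\mathcal{G}\geq8\gamma(t_{1})$ before the interval and
$\mathcal{G}\leq8\gamma(t_{2})$ after it. Define $f'(8\gamma(t))=\phi(t)$ for
$t_{1}\leq t\leq t_{2}$, and extend $f'$ by constants. Then $f$ is smooth and
$\phi=f'(\mathcal{G})$ at all times.

Equation (\ref{fe}) now defines a bounded $T_{\mu\nu}$ which obeys the NEC and
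is conserved by the Bianchi identity. It is pure vacuum energy in both de
Sitter epochs. Adding a positive constant to $f$ raises $\rho$ and lowers each
$p_{i}$ by the same amount, so we can also arrange $\rho\geq|p_{i}|$. The
final and initial Wald entropies satisfy
\begin{equation}\nonumber
\mathcal{S}_{+}-\mathcal{S}_{-}\leq\frac{\pi}{G}
\left(\frac{1}{H_{+}^{2}}+4\phi(t_{2})-4\phi(t_{1})\right)
\leq\frac{\pi}{G}\left(\frac{c_{1}}{\varepsilon^{2/3}}-\frac{c_{2}}{\varepsilon}\right),
\end{equation}
where $c_{1}$ and $c_{2}$ are positive absolute constants. This is negative for
small $\varepsilon$.

\medskip\noindent\textbf{Result 4.} \emph{There exist a smooth function
$f(\mathcal{G})$ and a smooth type I solution with the following properties.
All directions expand, $C>0$, $\tr w>0$, and matter obeys the dominant energy
condition. The solution is exactly de Sitter at early and at late times, and
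its final Wald entropy is smaller than the initial one.}

\medskip\noindent The only condition of admissibility which fails is the scalar
condition. In stage (iii) it would require
$\beta^{2}C_{1}<4\varepsilon\alpha\beta$, whereas $C_{1}>\frac13$. This condition
follows from the other two in FRW models, so isotropic tests cannot detect
its failure. Since both end states are in equilibrium, no non-equilibrium
entropy which reduces to the Wald entropy in de Sitter space can be
non-decreasing along this solution.

\section{Concluding Remarks}

In this paper, we have studied horizon thermodynamics for homogeneous
anisotropic universes in $f(\mathcal{G},T)$ gravity. The FRW analysis of
\cite{SI2} leads to a condition which has to be checked for each model and
each solution. With the entropy (\ref{S}), the second law follows from the
signature of the kinetic matrix and from conditions on matter, for every $f$.
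The main findings are listed below.
\begin{itemize}
\item Admissible solutions of every class A Bianchi type obey an exact
Clausius relation. The entropy production is non-negative and controls the
shear, the spatial curvature and the variation of $f_{\mathcal{G}}$ (Result 1).
\item The GSLT holds under the temperature condition (\ref{hot}), whose
constant is sharp (Result 2).
\item For separable models trapped around a de Sitter solution, the entropy
deficit bounds the time-integrated shear (Result 3).
\item Without the scalar no-ghost condition, the Wald entropy can decrease
between two de Sitter states, with no merger or change of topology (Result 4).
\end{itemize}

These results have limits. The surface of radius $r$ is not a causal horizon
in general, and type IX needs the extra condition (\ref{exp}). General class B
models and inhomogeneous spacetimes are not covered. We neither assume nor
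prove gradient stability, and we do not claim that every solution stays
ghost-free. In Result 4, the function $f$ is tailored to the solution and
matter is specified by its energy-momentum tensor only.

\begin{thebibliography}{99}

\bibitem{NO} Nojiri, S. and Odintsov, S.D.: Phys. Lett. B \textbf{631}(2005)1.

\bibitem{Harko} Harko, T., Lobo, F.S.N., Nojiri, S. and Odintsov, S.D.: Phys.
Rev. D \textbf{84}(2011)024020.

\bibitem{SI1} Sharif, M. and Ikram, A.: Eur. Phys. J. C \textbf{76}(2016)640.

\bibitem{Jac} Jacobson, T.: Phys. Rev. Lett. \textbf{75}(1995)1260.

\bibitem{CK} Cai, R.G. and Kim, S.P.: J. High Energy Phys. \textbf{02}(2005)050.

\bibitem{EGJ} Eling, C., Guedens, R. and Jacobson, T.: Phys. Rev. Lett.
\textbf{96}(2006)121301.

\bibitem{Wu} Wu, S.F., Wang, B., Yang, G.H. and Zhang, P.M.: arXiv:0801.2688.

\bibitem{TB} Tian, D.W. and Booth, I.: arXiv:1411.6547.

\bibitem{Sad} Sadjadi, H.M.: arXiv:1009.1839; arXiv:1009.2941.

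\bibitem{AN} Abdolmaleki, A. and Najafi, T.: arXiv:1504.03544.

\bibitem{SI2} Sharif, M. and Ikram, A.: \emph{Thermodynamics in
$f(\mathcal{G},T)$ Gravity}, arXiv:1803.01712.

\bibitem{Kaz} Kazempour, S., Luongo, O., Sabahat, Sun, S. and Yu, C.:
arXiv:2607.20112.

\bibitem{EFT} Wall, A.C.: Int. J. Mod. Phys. D \textbf{24}(2015)1544014;
Hollands, S., Kov\'acs, \'A.D. and Reall, H.S.: J. High Energy Phys.
\textbf{08}(2022)258; Davies, I. and Reall, H.S.: arXiv:2312.07659.

\bibitem{HWZ} Hollands, S., Wald, R.M. and Zhang, V.G.: Phys. Rev. D
\textbf{110}(2024)024070.

\bibitem{Fur} Furugori, H., Nishii, K., Yoshida, D. and Yoshimura, K.:
arXiv:2507.14105.

\bibitem{SW} Sarkar, S. and Wall, A.C.: arXiv:1011.4988.

\bibitem{SM} Suryaatmadja, C. and Mann, R.B.: arXiv:2611.03970.

\bibitem{Wald83} Wald, R.M.: Phys. Rev. D \textbf{28}(1983)2118.

\bibitem{CC} Carroll, S.M. and Chatwin-Davies, A.: arXiv:1703.09241.

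\bibitem{Bog} Bogadi, R., Giacomini, A., Govender, M., Hansraj, C., Leon, G. and
Paliathanasis, A.: arXiv:2508.18055.

\bibitem{Mil} Milnor, J.: Adv. Math. \textbf{21}(1976)293.

\bibitem{York} York, J.W.: Phys. Rev. Lett. \textbf{28}(1972)1082.

\bibitem{Reall} Reall, H.S.: arXiv:2101.11623.

\bibitem{stab} Tsujikawa, S.: arXiv:2212.10022. For ghosts on anisotropic
backgrounds in $f(R,\mathcal{G})$ gravity, see De Felice, A. and Tanaka, T.:
arXiv:1006.4399.

\bibitem{JM} Jacobson, T. and Myers, R.C.: Phys. Rev. Lett.
\textbf{70}(1993)3684; Wald, R.M.: Phys. Rev. D \textbf{48}(1993)R3427.

\bibitem{Dav} Davies, P.C.W.: Class. Quantum Grav. \textbf{4}(1987)L225; Davis,
T.M., Davies, P.C.W. and Lineweaver, C.H.: Class. Quantum Grav.
\textbf{20}(2003)2753.

\end{thebibliography}

\end{document}
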